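\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{Mod-}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ho}{Ho}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}{\textup{op}}

\begin{document}

\title[The homotopical Eilenberg-Watts theorem]{A short proof of the
Eilenberg-Watts theorem in homotopical algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hovey proved that topological spaces, simplicial sets, chain complexes,
symmetric spectra, orthogonal spectra, and $S$-modules are
\textbf{homotopically self-contained}: an enriched left Quillen functor
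between module categories is, up to homotopy, a tensor product with a
fixed bimodule or, if contravariant, a Hom into a fixed module. We give
one short proof for all six categories and both variances. It
identifies the right adjoint of the functor, by mapping invertible
objects into it. There is no induction over cells or dimensions, and no
use of triangulated categories or compact generation.
\end{abstract}

\maketitle

\section*{Introduction}

This paper gives a short proof of Hovey's homotopical
version~\cite{hovey-watts} of the theorem of Eilenberg and
Watts~\cite{eilenberg,watts}. We start from the classical statement.
Our modules are right modules.

\begin{theorem}\label{thm-classical}
For rings $R$ and $R'$, every additive left adjoint
$F\colon \Mod R\to \Mod R'$ is naturally isomorphic to
$-\otimes_{R}FR$.
\end{theorem}

A familiar proof computes the right adjoint $G$ of $F$ as
\[
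GY\cong \Hom_{R}(R,GY)\cong \Hom_{R'}(FR,Y)
\]
and then appeals to the uniqueness of adjoints. This is the argument we
will carry over to homotopy theory.

Let $\cat{M}$ be a closed symmetric monoidal model category. As
in~\cite{hovey-watts}, we suppose throughout that for each monoid $E$
in $\cat{M}$, the category $\Mod E$ has a model structure whose
fibrations and weak equivalences are those of $\cat{M}$.

\begin{definition}[Hovey]\label{defn-self}
We call $\cat{M}$ \textbf{homotopically self-contained} if the
following hold for all monoids $E$ and $E'$.
\begin{enumerate}
\item Each left Quillen $\cat{M}$-functor $F\colon \Mod E\to \Mod E'$
satisfies $LF\cong LT_{N}$ for some $E$-$E'$-bimodule $N$, where
$T_{N}X=X\otimes_{E}N$.
\item Each left Quillen $\cat{M}$-functor
$F\colon \Mod E\to (\Mod E')^{\op}$ satisfies $LF\cong LS_{N}$ for some
$E\otimes E'$-module $N$, where $S_{N}X=\Hom_{E}(X,N)$.
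\end{enumerate}
The isomorphisms are natural isomorphisms of total left derived
functors.
\end{definition}

Here is the main theorem of~\cite{hovey-watts}, which we prove in
Section~\ref{sec-examples}.

\begin{theorem}[Hovey]\label{thm-main}
Compactly generated weak Hausdorff spaces, simplicial sets, chain
complexes of abelian groups, symmetric spectra, orthogonal spectra, and
$S$-modules are all homotopically self-contained.
\end{theorem}

The difficulty is that only $F$ is assumed to be enriched, and not the
adjunction. In place of an isomorphism we therefore have only a map
\[
\sigma\colon \Hom(X,GY)\to \Hom(FX,Y)
\]
in $\cat{M}$. We show that $\sigma$ is a weak equivalence when $X$ is
cofibrant and $Y$ is fibrant. Mapping an object $K$ into $\sigma$ is
the same as mapping $\theta\colon K\otimes FX\to F(K\otimes X)$ into
$Y$. For formal reasons, $\theta$ is a weak equivalence whenever $K$ is
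invertible in $\ho\cat{M}$. And in all six categories, invertible
objects suffice to detect weak equivalences: we use the simplices for
spaces, and the spheres for complexes and spectra.

The proof in~\cite{hovey-watts} instead builds every module out of $E$.
For spaces, it uses a transfinite induction over cells and a second
induction over the dimensions of spheres. In the stable examples, it
shows that $\ho\Mod E$ is triangulated with compact weak generator $E$,
and invokes the theorem that such an object generates the category as a
localizing subcategory. The case of $S$-modules, whose unit is not
cofibrant, needs further arguments that are only indicated there. We
need none of these steps, and we use no result of~\cite{hovey-watts}.
Our tools are the basic properties of Quillen functors and the Reedy
model structure.

Several ingredients are old. Lemma~\ref{lem-reedy} goes back to Dwyer
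and Kan~\cite{dwyer-kan}; see also~\cite[Chapter~16]{hirschhorn}.
Lemma~\ref{lem-invertible} is a homotopical case of the principle that
enriched functors preserve tensors with dualizable objects, these being
absolute colimits~\cite{street}. The adjunction attached to an object
with an $E$-action is that of Morita theory, as
in~\cite{schwede-shipley-stable}. What we contribute is the observation
that these facts, applied to the right adjoint, prove all of
Theorem~\ref{thm-main} at once.

Apart from Hovey's, the closest earlier result is Lurie's
remark~\cite[Section~A.3.1]{lurie-htt} that for simplicial model
categories, $\theta$ is automatically a weak equivalence on cofibrant
objects. His argument builds $K$ from a point by homotopy colimits. The
case of chain complexes is due to Keller~\cite[Section~6.4]{keller}.
There are also Eilenberg-Watts theorems for
$\infty$-categories~\cite[Theorem~4.8.4.1]{lurie-ha} and for enriched
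triangulated categories~\cite{steen-stevenson}, in which preservation
of tensors is a hypothesis. For recent work relating enriched Quillen
functors to bimodules, see~\cite{leoncini}.

\tableofcontents

\section{$\cat{M}$-functors}\label{sec-functors}

This section sets up the maps $\theta$ and $\sigma$, and involves no
homotopy theory. We write $S$ for the unit of $\cat{M}$. Let $\cat{C}$
and $\cat{D}$ be bicomplete categories that are enriched, tensored, and
cotensored over $\cat{M}$, so that
\[
\cat{M}(K,\Hom_{\cat{C}}(X,Y))\cong \cat{C}(K\otimes X,Y)\cong
\cat{C}(X,\Hom(K,Y)).
\]
Here $\cat{C}(-,-)$ denotes a set of maps and $\Hom_{\cat{C}}(-,-)$ an
object of $\cat{M}$. The examples we need are $\Mod E$, whose
enrichment is written $\Hom_{E}$, and its opposite, in which tensors
and cotensors trade places.

An \textbf{$E$-object} of $\cat{D}$ is an object $N$ with a map of
monoids $E\to \Hom_{\cat{D}}(N,N)$. Precomposition then makes
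$\Hom_{\cat{D}}(N,-)$ a functor from $\cat{D}$ to $\Mod E$. It has a
left adjoint $-\otimes_{E}N$, given by the coequalizer of
\[
(X\otimes E)\otimes N\rightrightarrows X\otimes N.
\]
Indeed, a map $X\otimes N\to Y$ coequalizes this pair exactly when its
transpose $X\to \Hom_{\cat{D}}(N,Y)$ is $E$-linear.

If $\cat{D}=\Mod E'$, an $E$-object is an $E$-$E'$-bimodule, and
$-\otimes_{E}N$ is $T_{N}$. If $\cat{D}=(\Mod E')^{\op}$, an $E$-object
is an $E\otimes E'$-module. The coequalizer is then the equalizer in
$\Mod E'$ of $\Hom(X,N)\rightrightarrows \Hom(X\otimes E,N)$, so
$-\otimes_{E}N$ is $S_{N}$.

Now let $F\colon \cat{C}\to \cat{D}$ be an $\cat{M}$-functor. The
composite
\[
K\to \Hom_{\cat{C}}(X,K\otimes X)\xrightarrow{F}
\Hom_{\cat{D}}(FX,F(K\otimes X))
\]
transposes to a natural map
$\theta_{K,X}\colon K\otimes FX\to F(K\otimes X)$. As usual, the
compatibility of $F$ with identities and composition says that
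$\theta_{S,X}$ is the unit isomorphism and that, with associativity
isomorphisms suppressed,
\begin{equation}\label{eq-assoc}
\theta_{K\otimes L,X}=\theta_{K,L\otimes X}\circ(K\otimes\theta_{L,X}).
\end{equation}
If the underlying functor of $F$ has a right adjoint $G$, with counit
$\varepsilon$, we also have the natural map
\[
\sigma_{X,Y}\colon \Hom_{\cat{C}}(X,GY)\xrightarrow{F}
\Hom_{\cat{D}}(FX,FGY)\xrightarrow{\varepsilon_{*}}\Hom_{\cat{D}}(FX,Y).
\]

\begin{lemma}\label{lem-sigma}
Suppose $F$ is an $\cat{M}$-functor whose underlying functor has a
right adjoint $G$.
\begin{enumerate}
\item The adjunction bijections identify $\cat{M}(K,\sigma_{X,Y})$,
naturally in $K$, with
\[
\cat{D}(\theta_{K,X},Y)\colon \cat{D}(F(K\otimes X),Y)\to
\cat{D}(K\otimes FX,Y).
\]
\item If $P$ is an $E$-object, then so is $FP$, and $\sigma_{P,Y}$ is a
map of $E$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}
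A map $v\colon K\to \Hom_{\cat{C}}(X,GY)$ corresponds to a map
$u\colon K\otimes X\to GY$, and hence to
$w=\varepsilon\circ Fu\colon F(K\otimes X)\to Y$. Since $F$ preserves
composition, $\sigma_{X,Y}\circ v$ is
\[
K\to \Hom_{\cat{C}}(X,K\otimes X)\xrightarrow{F}
\Hom_{\cat{D}}(FX,F(K\otimes X))\xrightarrow{w_{*}}\Hom_{\cat{D}}(FX,Y).
\]
The transpose of this is $w\circ\theta_{K,X}$, which proves~(1).

For~(2), let $E$ act through
$E\to \Hom_{\cat{C}}(P,P)\to \Hom_{\cat{D}}(FP,FP)$. The first map in
$\sigma_{P,Y}$ is $E$-linear because $F$ preserves composition, and the
second because composition is associative.
\end{proof}

\section{Monoidal model categories}\label{sec-model}

We now collect the model category theory we need. The following three
facts are in~\cite[1.1.12, 1.2.10, 1.4.4]{hovey-model}.
\begin{enumerate}
\item[(A)] (Ken Brown's lemma.) A functor between model categories that
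sends trivial cofibrations between cofibrant objects to weak
equivalences preserves all weak equivalences between cofibrant objects.
In particular, left Quillen functors do so.
\item[(B)] A map is a weak equivalence if and only if it is invertible
in the homotopy category. Also, if two cofibrant objects are isomorphic
in the homotopy category, a zigzag of weak equivalences between
cofibrant objects joins them.
\item[(C)] A natural transformation $F'\to F$ of left Quillen functors
is a weak equivalence on cofibrant objects if and only if the conjugate
transformation $G\to G'$ of right adjoints is a weak equivalence on
fibrant objects.
\end{enumerate}

Fix a cofibrant replacement $q\colon QS\to S$ of the unit, with $q$ the
identity if $S$ is cofibrant. An \textbf{$\cat{M}$-model category} is a
model category $\cat{C}$, enriched, tensored, and cotensored over
$\cat{M}$, that satisfies two axioms.
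\begin{enumerate}
\item[(M1)] The tensor $\cat{M}\times\cat{C}\to\cat{C}$ is a Quillen
bifunctor.
\item[(M2)] The map $q\otimes X\colon QS\otimes X\to X$ is a weak
equivalence for cofibrant $X$.
\end{enumerate}
Our convention, that of~\cite[Definition~4.2.6]{hovey-model}, is that
$\cat{M}$ itself satisfies both. By~(M1), if $K$ and $X$ are cofibrant,
then $K\otimes-$ and $-\otimes X$ are left Quillen functors and
$\Hom_{\cat{C}}(X,-)$ is a right Quillen functor.

Both axioms can be restated using the cotensor. By adjunction, (M1)
says that for a cofibration $K\to L$ and a fibration $Y\to Z$, the map
\[
\Hom(L,Y)\to \Hom(K,Y)\times_{\Hom(K,Z)}\Hom(L,Z)
\]
is a fibration, which is trivial if either given map is. By~(C), (M2)
says that $Y\to \Hom(QS,Y)$ is a weak equivalence for fibrant $Y$. It
follows that the opposite of an $\cat{M}$-model category is again one.
It also follows that $\Mod E$ is an $\cat{M}$-model category, since its
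cotensors, pullbacks, fibrations, and weak equivalences are those
of~$\cat{M}$.

Cosimplicial objects in a model category $\cat{D}$ carry the Reedy
model structure \cite[Theorem~5.2.5]{hovey-model}. Its weak
equivalences are termwise. A map $A^{\bullet}\to B^{\bullet}$ is a
(trivial) cofibration exactly when every relative latching map
\begin{equation}\label{eq-latching}
A^{n}\amalg_{L^{n}A}L^{n}B\to B^{n}
\end{equation}
is a (trivial) cofibration. Here the latching object $L^{n}A$ is the
colimit of $A^{\bullet}$ over the proper faces of $[n]$. Left Quillen
functors therefore preserve Reedy cofibrant objects.

\begin{lemma}\label{lem-reedy}
Let $A^{\bullet}\to B^{\bullet}$ be a weak equivalence of Reedy
cofibrant cosimplicial objects of $\cat{D}$, and let $Y$ be fibrant.
Then $\cat{D}(B^{\bullet},Y)\to \cat{D}(A^{\bullet},Y)$ is a weak
equivalence of simplicial sets.
\end{lemma}

\begin{proof}
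By~(A), we may assume that $A^{\bullet}\to B^{\bullet}$ is a Reedy
trivial cofibration. Maps $\partial\Delta[n]\to \cat{D}(A^{\bullet},Y)$
are the same as maps $L^{n}A\to Y$, and likewise for $B^{\bullet}$. So
a lifting problem for our map against $\partial\Delta[n]\to\Delta[n]$
asks us to extend a map into $Y$ along the trivial
cofibration~\eqref{eq-latching}. We can do this because $Y$ is fibrant.
Thus our map is a trivial fibration.
\end{proof}

\section{Invertible objects}\label{sec-invertible}

Our goal in this section is to show that $\sigma$ is a weak
equivalence. Throughout, $F\colon \cat{C}\to\cat{D}$ is a left Quillen
$\cat{M}$-functor between $\cat{M}$-model categories, and $G$ is its
right adjoint.

\begin{definition}\label{defn-invertible}
A cofibrant object $K$ of $\cat{M}$ is \textbf{invertible} if
$K\otimes L\cong S$ in $\ho\cat{M}$ for some cofibrant $L$. A
\textbf{probe} is a Reedy cofibrant cosimplicial object $K^{\bullet}$
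whose terms are all invertible. We say $\cat{M}$ has \textbf{enough
probes} if a map $f$ between fibrant objects is a weak equivalence
whenever $\cat{M}(K^{\bullet},f)$ is a weak equivalence of simplicial
sets for every probe $K^{\bullet}$.
\end{definition}

\begin{lemma}\label{lem-invertible}
If $K$ is invertible and $X$ is cofibrant, then $\theta_{K,X}$ is a
weak equivalence.
\end{lemma}

\begin{proof}
The source and target of $\theta$ preserve weak equivalences between
cofibrant objects in each variable. So, by~(B), whether $\theta_{K,X}$
is a weak equivalence depends only on the isomorphism classes of the
cofibrant objects $K$ and $X$ in their homotopy categories.

Naturality gives $F(q\otimes X)\circ\theta_{QS,X}=q\otimes FX$, so
$\theta_{QS,X}$ is a weak equivalence by (M2) and~(A). Choose $L$ as in
Definition~\ref{defn-invertible}. Both $K\otimes L$ and $L\otimes K$
are isomorphic to $QS$ in $\ho\cat{M}$, so $\theta_{K\otimes L,-}$ and
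$\theta_{L\otimes K,-}$ are weak equivalences on all cofibrant objects.
Now use $\theta$ to move three factors inside $F$, one at a time:
\begin{multline*}
K\otimes L\otimes K\otimes FX\xrightarrow{a}
K\otimes L\otimes F(K\otimes X)\\
\xrightarrow{b}K\otimes F(L\otimes K\otimes X)
\xrightarrow{c}F(K\otimes L\otimes K\otimes X).
\end{multline*}
By~\eqref{eq-assoc}, $ba=K\otimes\theta_{L\otimes K,X}$ and
$cb=\theta_{K\otimes L,K\otimes X}$, and both are weak equivalences. In
$\ho\cat{D}$, then, $b$ has a right inverse and a left inverse. Hence
$b$ is a weak equivalence, and so is $c=\theta_{K,L\otimes K\otimes X}$.
This proves the lemma, because
$L\otimes K\otimes X\cong QS\otimes X\cong X$ in $\ho\cat{C}$.
\end{proof}

\begin{proposition}\label{prop-sigma}
Suppose $\cat{M}$ has enough probes. If $X$ is cofibrant and $Y$ is
fibrant, then
$\sigma_{X,Y}\colon \Hom_{\cat{C}}(X,GY)\to \Hom_{\cat{D}}(FX,Y)$ is a
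weak equivalence.
\end{proposition}

\begin{proof}
Let $K^{\bullet}$ be a probe, and consider
\[
\theta\colon K^{\bullet}\otimes FX\to F(K^{\bullet}\otimes X).
\]
Both sides are Reedy cofibrant, since $-\otimes FX$ and $F(-\otimes X)$
are left Quillen functors. The map is a weak equivalence by
Lemma~\ref{lem-invertible}. By Lemma~\ref{lem-reedy},
$\cat{D}(\theta,Y)$ is a weak equivalence of simplicial sets, and by
Lemma~\ref{lem-sigma}(1) this map is
$\cat{M}(K^{\bullet},\sigma_{X,Y})$. As the source and target of
$\sigma_{X,Y}$ are fibrant, we are done.
\end{proof}

\section{The Eilenberg-Watts theorem}\label{sec-general}

We can now repeat the proof of Theorem~\ref{thm-classical}. The role of
the ring is played by $QS\otimes E$. Unlike an arbitrary cofibrant
replacement of the module $E$, it still has a left action of $E$.

\begin{theorem}\label{thm-general}
Suppose $\cat{M}$ has enough probes. Let $E$ be a monoid in $\cat{M}$,
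let $\cat{D}$ be an $\cat{M}$-model category, and let
$F\colon \Mod E\to\cat{D}$ be a left Quillen $\cat{M}$-functor. Then
$N=F(QS\otimes E)$ is an $E$-object, $-\otimes_{E}N$ is a left Quillen
functor, and there is a natural map
\[
\tau\colon X\otimes_{E}N\to FX
\]
that is a weak equivalence for all cofibrant $X$.
\end{theorem}

\begin{proof}
Put $P=QS\otimes E$. It is cofibrant in $\Mod E$, because the forgetful
functor to $\cat{M}$ is a right Quillen functor. Left multiplication on
the factor $E$ makes $P$ an $E$-object, and $q\otimes E\colon P\to E$
is a map of bimodules. Thus $N=FP$ is an $E$-object, and it is
cofibrant in $\cat{D}$. By~(M1), the functor
$\Hom_{\cat{D}}(N,-)\colon\cat{D}\to\Mod E$ is right Quillen, so
$-\otimes_{E}N$ is left Quillen.

Let $G$ be the right adjoint of $F$. By Lemma~\ref{lem-sigma}(2), we
have natural maps of $E$-modules
\[
GY\cong \Hom_{E}(E,GY)\xrightarrow{(q\otimes E)^{*}}\Hom_{E}(P,GY)
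\xrightarrow{\sigma_{P,Y}}\Hom_{\cat{D}}(N,Y).
\]
Suppose $Y$ is fibrant. In $\cat{M}$, the first arrow is
$GY\to\Hom(QS,GY)$, which is a weak equivalence by~(M2). The second is
a weak equivalence by Proposition~\ref{prop-sigma}. By~(C), the
conjugate $\tau$ of the composite is a weak equivalence on cofibrant
objects.
\end{proof}

When $S$ is cofibrant, $N=FE$. A triangle identity then shows that
$\tau$ is the transpose of
$X\cong\Hom_{E}(E,X)\to\Hom_{\cat{D}}(FE,FX)$, which is the comparison
map of~\cite{hovey-watts}.

\begin{corollary}\label{cor-self}
If $\cat{M}$ has enough probes, it is homotopically self-contained.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm-general} to $\cat{D}=\Mod E'$ and to
$\cat{D}=(\Mod E')^{\op}$. As we saw in Section~\ref{sec-functors},
$-\otimes_{E}N$ is $T_{N}$ in the first case and $S_{N}$ in the second.
In both, $L\tau$ is the required natural isomorphism.
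\end{proof}

\section{Examples}\label{sec-examples}

It remains to find probes in the six categories. We give them their
standard model structures, which for spectra are the stable ones. The
statement of Theorem~\ref{thm-main} presupposes that these are monoidal
and lift to modules; for this
see~\cite{ekmm,hovey-monoidal,hovey-model,hss,mmss,schwede-shipley-monoids}.
The unit is cofibrant, so that (M2) is trivial, except in $S$-modules.
There (M2) holds because cofibrant objects are retracts of cell
modules, and smashing with a cell module preserves weak
equivalences~\cite[Theorem~III.3.8]{ekmm}.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Corollary~\ref{cor-self}, we need only check that there are enough
probes.

For simplicial sets and topological spaces, take $K^{\bullet}$ to be
the standard simplices. The latching maps are the boundary inclusions,
and each simplex is weakly equivalent to the unit, so $K^{\bullet}$ is
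a probe. The simplicial set $\cat{M}(K^{\bullet},Z)$ is $Z$ itself in
the first case and the singular complex of $Z$ in the second. So this
one probe detects weak equivalences.

In the other four cases, $\ho\cat{M}$ is the derived category of $\Z$
or the stable homotopy category, with its usual product. For $n\in\Z$,
let $S^{n}$ be a cofibrant model of the $n$-sphere; for complexes, this
is $\Z$ in degree $n$. Then $S^{n}\otimes S^{-n}\cong S$ in
$\ho\cat{M}$. The functors $\ho\cat{M}(S^{n},-)$ are the homology or
stable homotopy groups, and together they detect weak equivalences.

Let $K^{\bullet}$ be a Reedy cofibrant replacement of the constant
cosimplicial object at $S^{n}$. Its terms are cofibrant and weakly
equivalent to $S^{n}$, so it is a probe. The latching map and the
codegeneracy $K^{0}\amalg K^{0}\to K^{1}\to K^{0}$ make $K^{1}$ a
cylinder object for $K^{0}$. Hence
\[
\pi_{0}\cat{M}(K^{\bullet},Z)\cong\ho\cat{M}(S^{n},Z),
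\]
naturally in fibrant $Z$. As $n$ varies, these probes detect weak
equivalences between fibrant objects.
\end{proof}

The same proof applies to pointed spaces and pointed simplicial sets,
once we add a disjoint basepoint to each simplex.

\end{document}
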